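\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Sch}{\mathcal S}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator*{\Res}{Res}

\title{\bf The Harry Dym equation on the line with cusps:\\
global well-posedness, Riemann--Hilbert problem\\ and soliton resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Harry Dym equation on the line in the variable $w$ defined by $1+q=w^{-4/3}$. The initial value problem is globally well posed for all real data with $w_{xx}\in L^2$. No condition is placed on the zeros of $w$, so cusps and compactly supported $w$ are allowed. For rapidly decaying $q$ with $N$ regular cusps, the solution is given by a $2\times2$ Riemann--Hilbert problem with exactly $N$ pairs of poles, which is solvable precisely off the cusp curves. This solution resolves, uniformly on the line, into $N$ cusp solitons with explicit phases.
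\end{abstract}

\section{Introduction}

The Harry Dym equation
\begin{equation}\label{hd}
q_t-2\Big(\frac1{\sqrt{1+q}}\Big)_{xxx}=0
\end{equation}
is an isospectral flow of the string equation \cite{Kr}. Its solitary wave was found by Wadati, Ichikawa and Shimizu \cite{WIS}, and can be written as
\begin{equation}\label{sol}
1+q=S\big(\kappa(x-4\kappa^2t-x_0)\big)^{-4/3},\qquad S(\xi-\tanh\xi)=\tanh^3\xi .
\end{equation}
Here and below, powers are formed with the real cube root. At the cusp of this wave $q$ is not locally integrable, and the dispersion in \eqref{hd} vanishes. Changes of variables linking \eqref{hd} to the KdV and mKdV equations are classical \cite{HBC,GU}, and explicit multisoliton solutions are known \cite{D}.

Xiao and Fan \cite{XF1} represented solutions with smooth decaying data $q_0>-1$ by a matrix Riemann--Hilbert (RH) problem, assuming that a unique smooth decaying solution exists. They later studied the long-time behaviour \cite{XF2}. Deng and Qin \cite{DQ} gave asymptotics in the oscillatory region for $q_0\in H^{1,1}$ under moment and spectral assumptions. In these initial value problems $q_0$ is bounded, so the soliton \eqref{sol} is not an admissible datum. The general local theory of KdV-type equations needs nondegenerate dispersion \cite{AAW}. For related degenerate equations there are results on preservation of support \cite{AW}, local existence for special data \cite{GHM}, and ill-posedness \cite{JO}. We know of no well-posedness theorem for \eqref{hd} that covers \eqref{sol}.

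Our aim is to remove the existence hypothesis of \cite{XF1} and to admit singular data. The substitution $1+q=w^{-4/3}$, with $w$ changing sign at each cusp, turns \eqref{hd} into
\begin{equation}\label{weq}
w_t+(w^2w_{xx})_x-3ww_xw_{xx}+\tfrac49w_x^3=0 .
\end{equation}
We prove three results.
\begin{itemize}
\item The initial value problem is globally well posed on the whole space $\{w_{xx}\in L^2\}$, and on $H^2(\R)$ with arbitrary constant limits at $\pm\infty$ (Theorem \ref{gwp}). Uniqueness holds among all continuous curves in this space for which \eqref{hd}, read as a finite part, and the conservation law for $\sqrt{1+q}$ hold across the cusps.
\item For regular data with $N\ge0$ cusps, the RH problem of \cite{XF1} has exactly $N$ pairs of poles. It is solvable precisely off the cusp curves and gives the solution for all time (Theorem \ref{rhthm}).
\item Every such solution resolves into $N$ solitons \eqref{sol}, uniformly in $x\in\R$ (Theorem \ref{res}).
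\end{itemize}
The algebraic link with KdV is the classical one. The new work is to prove that it is an equivalence across cusps at the energy level, and to control the degenerate zeros, which split the line into countably many independent KdV problems.

Section 2 defines solutions and analyses the Lax pair. Section 3 solves the initial value problem. Section 4 treats the RH problem, and Section 5 the solitons.

\section{Spectral analysis}

\subsection{Solutions with cusps}

Let $\E$ be the Hilbert space of real $w\in C^1(\R)$ with $w_{xx}\in L^2$, with norm given by
$\|w\|_\E^2=w(0)^2+w_x(0)^2+\|w_{xx}\|_2^2$. A simple zero of $w$ is called a \emph{cusp}. The other zeros form the closed \emph{degenerate set} $Z(w)=\{w=w_x=0\}$. Put
\[
\rho=w^{-2/3}=\sqrt{1+q},\qquad u=w^{2/3},\qquad \beta=\tfrac49w_x^2-\tfrac23ww_{xx}.
\]
Near a cusp $s$ we have $|w|\asymp|x-s|$. Hence $\rho$, $\rho\beta$ and $w^{-1/3}w_{xx}$ are locally integrable off $Z(w)$. The function $w^{-4/3}$ is not, and near a cusp we replace it by its finite part
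\begin{equation}\label{pf}
\Pf w^{-4/3}=-3\Big(\frac{w^{-1/3}}{w_x}\Big)_x-\frac{3w^{-1/3}w_{xx}}{w_x^2}.
\end{equation}
This distribution equals $w^{-4/3}$ where $w\ne0$.

\begin{definition}\label{def}
A \emph{solution} on a time interval $\Delta$ is a function $w\in C(\Delta;\E)$ such that
\begin{equation}\label{laws}
(\Pf w^{-4/3})_t=2u_{xxx},\qquad \rho_t+(\rho\beta)_x=0
\end{equation}
in the sense of distributions on the open set where $(w,w_x)\neq(0,0)$.
\end{definition}

The first equation is \eqref{hd}. Since $-\rho\beta=uu_{xx}-\frac12u_x^2$, the second is the conservation law used in \cite{XF1}. Nothing is imposed on the degenerate set.

We use the chain and product rules for functions that are locally in $L^\infty_tH^1_x$ with time derivative locally in $L^\infty_tH^{-1}_x$. They follow by mollifying in $x$, because multiplication $H^1\times H^{-1}\to H^{-1}$ is continuous. Multiplying \eqref{weq} by $G'(w)$ gives
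\begin{equation}\label{G}
G(w)_t+\big(G'(w)w^2w_{xx}+\tfrac49G(w)w_x^2\big)_x
=\big(w^2G''(w)+3wG'(w)+\tfrac89G(w)\big)w_xw_{xx}.
\end{equation}
The choices $G=w^{-4/3}$ and $G=w^{-2/3}$ give the two equations \eqref{laws}. So each of them is equivalent to \eqref{weq} where $w\ne0$.

We fix two cutoffs. Let $\eta$ be smooth, with $\eta=0$ near $0$ and $\eta(s)=1$ for $|s|\ge1$, and put $G_\epsilon(s)=s\eta(s/\epsilon)$. Let $0\le\chi_0\in C_c^\infty(-1,1)$ with $\chi_0(0)>0$ and $\int\chi_0=1$.

\begin{lemma}\label{frozen}
Let $w$ be a solution with $\|w_{xx}(t)\|_2\le E$. Then \eqref{weq} holds in distributions on all of $\R\times\Delta$, and $R=w^{2/3}+w_x^2$ satisfies
\begin{equation}\label{harnack}
R(x,t)\le Ce^{C|t-t_0|}R(x,t_0),\qquad C=C(E).
\end{equation}
In particular $Z(w(t))$ does not depend on $t$.
\end{lemma}

\begin{proof}
Since $G_\epsilon$ vanishes near $0$, \eqref{G} holds everywhere for $G=G_\epsilon$. As $\epsilon\to0$ we have $G_\epsilon\to s$, $sG_\epsilon'\to s$ and $s^2G_\epsilon''\to0$ uniformly. This gives \eqref{weq}, and hence \eqref{G} for all smooth $G$.

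For $\ell>0$, the function $w^\ell(x,t)=\ell^{-3/2}w(x_0+\ell x,t)$ also solves \eqref{weq}, and $\|w^\ell_{xx}\|_2\le E$. Let $\mu(t)=\int\chi_0(w^\ell)^2dx$. Taylor's formula gives $\|w^\ell\|^2_{C^1[-1,1]}\le C(\mu+E^2)$. So \eqref{G} with $G=s^2$ yields
\[
|\mu'|\le C(\mu+E^2)^2 .
\]
If $\ell>R(x_0,t_0)$, then $|w^\ell|$ and $|w^\ell_x|$ are at most $1$ at $(0,t_0)$, so $\mu(t_0)\le C(E)$. Hence $\mu(t)\le C'(E)$ for $|t-t_0|\le\tau(E)$, and therefore $R(x_0,t)\le C''(E)\ell$ for these $t$. Let $\ell\downarrow R(x_0,t_0)$ and iterate.
\end{proof}

\subsection{A Lax pair}

Let $w\in\E$, and let $I$ be a component of $\R\setminus Z(w)$. Let $y=Y(x)$ be a primitive of $\rho$ on $I$. We have $|w|\le C|x-x_0|^{3/2}$ near a finite endpoint $x_0$ of $I$, and $|w|\le C|x|^{3/2}$ near infinity. Thus $Y$ maps $I$ \emph{onto} $\R$. Let $x=X(y)$ be its inverse. We regard functions of $x$ as functions of $y$, and set
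\[
\phi=w^{1/3},\qquad V=\tfrac13w^{1/3}w_{xx}.
\]
Differentiation away from the isolated cusps, and continuity at them, give
\begin{equation}\label{dict}
X_y=\phi^2,\quad \phi_y=\tfrac13w_x,\quad \phi_{yy}=V\phi,\quad
\beta=4\phi_y^2-2V\phi^2,\quad \int_\R V^2dy=\frac19\int_Iw_{xx}^2\,dx .
\end{equation}
Conversely, let $V\in L^2(\R)$, let $\phi\not\equiv0$ be a real solution of $\phi_{yy}=V\phi$, and let $X_y=\phi^2$. Then $w=\phi^3$ is a $C^1$ function of $x\in X(\R)$ with only simple zeros, and \eqref{dict} holds. We write $W(f,g)=fg_y-f_yg$.

\begin{lemma}\label{static}
(a) The primitives of $\Pf w^{-4/3}$ on $I$ are the functions $z=\psi/\phi$, where $\psi_{yy}=V\psi$ on $\R$ and $W(\phi,\psi)=1$.

(b) Let $w^n\to w$ in $\E$ and $x_*\in I$. For large $n$, form $Y^n,X^n,V^n$ on the component containing $x_*$, with $Y^n(x_*)\to Y(x_*)$. Then $(w^n)^{-1/3}\to w^{-1/3}$ in $L^2_{loc}(I)$, $X^n\to X$ locally uniformly, and $V^n\rightharpoonup V$ in $L^2$.
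\end{lemma}

\begin{proof}
(a) Off the cusps $z_x=\phi^{-4}$. Near a cusp
\[
z=\frac{\psi_y}{\phi_y}-\frac1{\phi\phi_y}=\frac{\psi_y}{\phi_y}-\frac{3w^{-1/3}}{w_x}.
\]
The first term is absolutely continuous, with $x$-derivative $-V/(\phi\phi_y)^2=-3w^{-1/3}w_{xx}/w_x^2$. So $z_x$ is \eqref{pf}. Adding a constant to $z$ adds a multiple of $\phi$ to $\psi$.

(b) We have $w^n\to w$ in $C^1_{loc}$. Near each cusp of $w$, therefore, $|w^n|\ge c|x-s_n|$ for some $s_n$. So $(w^n)^{-1/3}$ is bounded in $L^{5/2}_{loc}(I)$ and converges a.e., hence in $L^2_{loc}(I)$. Thus $Y^n$ and $X^n$ converge locally uniformly. Finally, $V^n$ is bounded in $L^2$, and for a test function $\chi$ we can pass to the limit in
$\int V^n\chi\,dy=\frac13\int (w^n)^{-1/3}w^n_{xx}\,\chi(Y^n)\,dx$.
\end{proof}

\begin{lemma}\label{change}
Let these objects depend on $t$, with $I$ fixed, $w\in C(\Delta;\E)$ and $Y$ continuous. Then $Y_t=-\rho\beta$ if and only if $X_t=\beta$. If this holds and $z=\psi/\phi$ is continuous off the cusps, then off the cusps
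\begin{equation}\label{zeq}
z_t|_x=2u_{xx}\quad\Longleftrightarrow\quad z_t|_y=2Vz_y .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(y,t)$ be a test function. On its support $X=x_1+\int_{x_1}^{x_2}\mathbf 1_{\{Y(x,t)<y\}}dx$ for suitable $x_1,x_2\in I$. If $Y_t=-\rho\beta$, then $Y(x,\cdot)$ is absolutely continuous for a.e.\ $x$, and
\[
\iint X\chi_t\,dy\,dt=\int_{x_1}^{x_2}\!\!\int\!\!\int_{Y(x,t)}^\infty\chi_t\,dy\,dt\,dx
=\iint\chi(Y,t)Y_t\,dx\,dt=-\iint\chi\beta\,dy\,dt .
\]
For the converse, exchange $x$ and $y$.

Off the cusps the change of variable is locally bi-Lipschitz in space, $z_x=\phi^{-4}$ is continuous, and both right-hand sides in \eqref{zeq} are in $L^2_{loc}$. So either equation implies $z_t|_y=z_t|_x+\beta z_x$, by mollifying $z$. Since $u_x=2\phi_y/\phi$, we have $2u_{xx}+\beta\phi^{-4}=2V\phi^{-2}=2Vz_y$.
\end{proof}

We shall see that $\phi$ and $\psi$ satisfy the zero-energy Lax pair
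\begin{equation}\label{lax}
f_{yy}=Vf,\qquad f_t=3Vf_y-(Vf)_y ,
\end{equation}
whose compatibility condition is the KdV equation
\begin{equation}\label{kdv}
V_t+V_{yyy}=3(V^2)_y .
\end{equation}

\subsection{Eigenfunctions}

We use three known facts about real solutions of \eqref{kdv}.
\begin{itemize}
\item[(K1)] Each $V_0\in L^2(\R)$ has a solution $V\in C(\R;L^2)$ with constant norm \cite{B}. Data in the Schwartz space $\Sch$ give smooth $\Sch$-valued solutions \cite{Ka}.
\item[(K2)] Distributional solutions in $C(\Delta;L^2)$ are determined by their data \cite{Z}.
\item[(K3)] If $V_0^n\rightharpoonup V_0$ in $L^2$, then $V^n(t)\rightharpoonup V(t)$ in $L^2$ for each $t$. This follows from the weak continuity of the flow in $H^{-3/4}$ \cite{CK} and the $L^2$ bound.
\end{itemize}

\begin{lemma}\label{eigen}
Let $V$ be as in (K1), and let $f_0$ be a real solution of $f_0''=V_0f_0$. Then \eqref{lax} has exactly one solution with $f,f_y$ continuous and $f(\cdot,0)=f_0$. It satisfies
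\begin{equation}\label{square}
(f^2)_t=(4f_y^2-2Vf^2)_y .
\end{equation}
With constants depending only on a bound for $\|V_0\|_2$, the function $P=f^2+f_y^2$ obeys
\begin{equation}\label{P}
P(y,t)\asymp\int\chi_0(y'-y)f(y',t)^2dy',\qquad P(y,t)\le Ce^{C|t-t_0|}P(y,t_0).
\end{equation}
The Wronskian of two solutions is constant. If $V_0^n\rightharpoonup V_0$ and the Cauchy data of $f_0^n$ at $y=0$ converge to those of $f_0$, then $(f^n,f^n_y)\to(f,f_y)$ locally uniformly.
\end{lemma}

\begin{proof}
The product rule gives \eqref{square}. Since $|P_y|\le(1+|V|)P$, the values of $P$ on an interval of length $2$ are comparable. Hence
\[
|f(y')-f(y)-f_y(y)(y'-y)|\le CP(y)^{1/2}|y'-y|^{3/2}\qquad(|y'-y|\le1),
\]
which gives the first part of \eqref{P}. By \eqref{square}, the time derivative of the integral there is $O(P)$. Gronwall's inequality gives the second part. By linearity it also gives uniqueness, on any time interval.

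For Schwartz $V_0$ the system \eqref{lax} is smooth and compatible. So it has a solution, and Wronskians are constant. Now take any sequence as in the statement for which the $f^n$ exist. By \eqref{P} and \eqref{lax}, $f^n$ is locally bounded in $L^\infty_tH^2_y$ and $f^n_t$ in $L^\infty_tH^{-1}_y$. So $(f^n,f_y^n)$ is precompact for locally uniform convergence. By (K3) every limit solves \eqref{lax}, and by uniqueness the whole sequence converges. Choosing $V_0^n\in\Sch$ proves existence and the statement on Wronskians.
\end{proof}

\section{The initial value problem}

\begin{theorem}\label{gwp}
For every $w_0\in\E$ there is a solution $w\in C(\R;\E)$ with $w(0)=w_0$. It has the following properties.
\begin{itemize}
\item[(i)] Any solution on an interval containing $0$ with datum $w_0$ coincides with $w$.
\item[(ii)] The energy $\|w_{xx}(t)\|_2$ and the set $Z(w(t))$ do not depend on $t$.
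\item[(iii)] The map $(t,w_0)\mapsto w(t)$ is continuous from $\R\times\E$ to $\E$.
\item[(iv)] Let $w_*$ be smooth and equal to constants $c_\pm$ near $\pm\infty$. Then $w_*+H^2(\R)$ is invariant, and the flow is continuous in its topology. If $w_0$ lies in this space, $c_\pm\ne0$ and $Z(w_0)=\emptyset$, then the number of cusps is finite and constant.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} Fix a component $I$ of $\R\setminus Z(w_0)$, and form $X_0,V_0,\phi_0,\psi_0$ as in Section 2.2. Let $V,\phi,\psi$ be given by (K1) and Lemma \ref{eigen}, and put $\beta=4\phi_y^2-2V\phi^2$. By \eqref{square} there is a continuous $X$ with $X_y=\phi^2$, $X_t=\beta$ and $X(\cdot,0)=X_0$. For every test function $\chi$,
\begin{equation}\label{Xavg}
\int\chi X(\cdot,t)\,dy=\int\chi X_0\,dy+\int_0^t\!\!\int\chi\beta\,dy\,dt' .
\end{equation}

By \eqref{P}, $\phi(\cdot,t)\not\equiv0$, and $\int_0^\infty\phi^2dy$ is finite for all $t$ or for none. In the first case $\phi,\phi_y\to0$ as $y\to+\infty$, locally uniformly in $t$. Taking $\chi=\chi_0(\cdot-L)$ in \eqref{Xavg} and letting $L\to\infty$ then shows that $X(+\infty,t)$ is constant. The same applies at $-\infty$. So $X(\cdot,t)$ maps $\R$ onto $I$ for every $t$.

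Define $w^I=\phi^3$ on $I$ and $w^I=0$ elsewhere. Both $w^I$ and $w^I_x=3\phi_y$ tend to zero at finite endpoints of $I$. Hence $w^I(t)\in\E$, and $\|w^I_{xx}(t)\|_2=\|w_{0,xx}\|_{L^2(I)}$ by \eqref{dict}. For each $x$, $w^I$ and $w^I_x$ are continuous in $t$. So $w^I$ is weakly continuous in $\E$, and it is strongly continuous because its energy is constant. The series $w=\sum_Iw^I$ is orthogonal and converges in $\E$ uniformly in $t$. Its sum lies in $C(\R;\E)$, has datum $w_0$, and satisfies (ii).

\emph{Step 2: the equations.} Lemma \ref{change} gives $Y_t=-\rho\beta$ on $I\times\R$. Together with $Y_x=\rho$, this is the second equation in \eqref{laws}. For the first, by Lemma \ref{static}(a), it suffices to prove $z_t=2u_{xx}$ on $I\times\R$ for $z=\psi/\phi$. Off the cusps \eqref{lax} gives $z_t|_y=2Vz_y$, so \eqref{zeq} applies. In particular \eqref{weq} holds there.

Near a cusp put $\eta_\epsilon=\eta(w/\epsilon)$ and $h=\epsilon^{-1}\eta'(w/\epsilon)z$. By \eqref{weq},
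\[
(\eta_\epsilon z)_t-(2\eta_\epsilon u_x)_x
=-(hw^2w_{xx})_x+(h_xw^2+3hww_x)w_{xx}-\big(\tfrac49zw_x^2+2u_x\big)(\eta_\epsilon)_x .
\]
For each $t$, the right side is supported on a set of length $O(\epsilon)$. There $|w|\asymp\epsilon$, $h=O(\epsilon^{-4/3})$ and $h_x=O(\epsilon^{-7/3})$. By Cauchy--Schwarz, $hw^2w_{xx}$ and the second term are $O(\epsilon^{1/6})$ in $L^1_x$. In the third term the singularities cancel:
\[
\tfrac49zw_x^2+2u_x=\frac{4\phi_y(\psi\phi_y+1)}{\phi}=4\phi_y\psi_y ,
\]
which is continuous. The factor $(\eta_\epsilon)_x$ is bounded in $L^1_x$, has integral zero and concentrates at the cusp. So the right side tends to zero in distributions. Since $z$ and $u_x$ are locally integrable, $z_t=2u_{xx}$ follows.

\emph{Step 3: uniqueness.} Let $w$ be any solution on a compact interval $\Delta\ni0$. By Lemma \ref{frozen}, $Z(w(t))=Z(w_0)$. Fix a component $I$ of the complement. By \eqref{laws} there are potentials $Y$ and $z$ on $I\times\Delta$ with
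\[
Y_x=\rho,\quad Y_t=-\rho\beta,\qquad z_x=\Pf w^{-4/3},\quad z_t=2u_{xx},
\]
and we take $Y(\cdot,0)=X_0^{-1}$. Their averages against test functions of $x$ are continuous in $t$, and $\rho\in C(\Delta;L^1_{loc}(I))$ by Lemma \ref{static}(b). So $Y$ is continuous, and $z$ is continuous off the cusps.

Form $X,\phi,V$ at each time. The function $V$ is weakly continuous by Lemma \ref{static}(b), and its norm is continuous by \eqref{dict}. Thus $V\in C(\Delta;L^2)$. By Lemma \ref{static}(a), $\psi=z\phi$ solves $\psi_{yy}=V\psi$ on all of $\R$, with $W(\phi,\psi)=1$. The functions $\psi,\psi_y$ are jointly continuous off the cusps, hence everywhere by continuous dependence for this ODE. Lemma \ref{change} gives $X_t=\beta$. From now on we work in $(y,t)$, where the same lemma gives $z_t=2Vz_y$ off the cusps.

Near a cusp $\psi\neq0$. There $\zeta=-\phi/\psi=-1/z$ is continuous, $\zeta_y=\psi^{-2}$, and $\zeta_t=2V\zeta_y$ where $\zeta\ne0$. So $G_\epsilon(\zeta)_t=2VG_\epsilon'(\zeta)\zeta_y$ in a full neighbourhood. By dominated convergence, $\zeta_t=2V\zeta_y$ holds across the cusp.

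Differentiate the equations for $z$ and $\zeta$ in $y$. We find that $(f^{-2})_t=(2Vf^{-2})_y$, with $f=\phi$ off the cusps and $f=\psi$ near them. Put $p=f_y/f$, which is locally in $L^\infty_tH^1_y$. Then $V=p_y+p^2$ and
\begin{equation}\label{mkdv}
(\log|f|)_t=2Vp-V_y=2p^3-p_{yy},\qquad p_t+p_{yyy}=6p^2p_y .
\end{equation}
Mollify the last equation in $y$, multiply by twice the mollified $p$, and pass to the limit. This gives $(p^2)_t+(p^2)_{yyy}=3(p_y^2+p^4)_y$. Adding the $y$-derivative of the equation for $p$, we obtain \eqref{kdv} near every point. By (K2), $V$ is the function of Step 1.

By \eqref{mkdv}, $\phi$ satisfies \eqref{lax} off the cusps. Hence, everywhere,
\[
G_\epsilon(\phi)_t=\big(\phi G_\epsilon''(\phi)+3G_\epsilon'(\phi)\big)V\phi_y-\big(G_\epsilon'(\phi)V\phi\big)_y .
\]
Dominated convergence shows that $\phi$ satisfies \eqref{lax} on $\R\times\Delta$. By Lemma \ref{eigen} it is the function of Step 1. So is $X$, because $X_t=\beta$. This proves (i).

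\emph{Step 4: continuity.} Let $w_0^n\to w_0$ and $t_n\to t$. By (ii) and \eqref{harnack}, $w^n(t_n)$ is bounded in $\E$ and tends to zero at each point of $Z(w_0)$. On a component $I$ of the complement, Lemma \ref{static}(b) and Lemma \ref{eigen} give $(\phi^n,\phi^n_y)\to(\phi,\phi_y)$ locally uniformly. Then (K3) and \eqref{Xavg} give $X^n\to X$ locally uniformly. Hence $w^n\to w$ locally uniformly on $I\times\R$. So $w^n(t_n)\to w(t)$ pointwise on $\R$, and therefore weakly in $\E$. The energies converge by (ii), so the convergence is strong.

\emph{Step 5: behaviour at infinity.} Let $w_0$ range over a compact subset of $w_*+H^2$, and let $|t|\le T$. By \eqref{harnack}, $w$ and $w_x$ are uniformly bounded. Put $\omega_L=\min(1,e^{x-L})$ and $\omega=\omega_Le^{-\delta|x|}$ with $0<\delta<1$, so that $|\omega'|\le2\omega$. Integration by parts gives
\[
\int\omega w_x^2\le C\int\omega\big((w-c_+)^2+w_{xx}^2\big).
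\]
By \eqref{G} with $G=(s-c_+)^2$, the quantity $|\frac d{dt}\int\omega(w-c_+)^2|$ obeys a bound of the same form. Apply Gronwall's inequality and let $\delta\to0$:
\[
\int\omega_L(w(t)-c_+)^2\le C\int\omega_L(w_0-c_+)^2+C\sup_{|t'|\le T}\int\omega_Lw_{xx}(t')^2 .
\]
The right side is finite. By (iii) it tends to zero as $L\to\infty$, uniformly on the compact set. The same holds at $-\infty$. Together with (iii), this proves invariance and continuity. Finally, if $c_\pm\ne0$ and all zeros are simple, their number is finite and is unchanged by small $H^2$ perturbations.
\end{proof}

\begin{remark}
Taking $c_\pm=1$ and $w_0>0$ shows that \eqref{hd} is globally well posed in $\{q\in H^2:q>-1\}$. Taking $c_\pm=0$ gives a continuous flow on all of $H^2(\R)$ that preserves the support of $w$.
\end{remark}

\begin{remark}
Some condition at the cusps is necessary for uniqueness. Let $w_0=S(x)$ for $x\le0$ and $w_0=8S(x/8)$ for $x\ge0$. Then $w_0\in\E$, and $w_0(x-4t)$ satisfies \eqref{hd} off the cusp. As in Lemma \ref{frozen}, it satisfies \eqref{weq} everywhere. It also has constant energy. But $\rho(\beta-4)$ equals $-4$ on the left and $-1$ on the right, so \eqref{laws} fails. Thus \eqref{weq} alone has two different energy-conserving weak solutions with this datum.
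\end{remark}

\section{The Riemann--Hilbert problem}

\subsection{Spectral functions and residue conditions}

Call $w_0\in\E$ \emph{regular with $N$ cusps} if it has exactly $N$ zeros, all simple, if $V_0\in\Sch$, and if $w_0(+\infty)=1$ and $w_0(-\infty)=(-1)^N$. Every Schwartz function $q_0>-1$ gives such a datum with $N=0$. More generally, one may start from any $\phi_0(y)$ with these limits and $\phi_0'\in\Sch$, whose zeros are simple and are also zeros of $\phi_0''$.

Regular data satisfy the hypotheses of Theorem \ref{gwp}(iv). By that statement and (K1), $w(t)$ is regular with $N$ cusps for all $t$, and $\phi$ is smooth in $(y,t)$. We normalize $y$ by $x-y\to0$ at $+\infty$. This is preserved in time because $\beta$ decays, so
\begin{equation}\label{X}
X(y,t)=y+\int_y^\infty(1-\phi^2)\,dy' .
\end{equation}

Let $f_\pm(y,t,\lambda)\sim e^{\pm i\lambda y}$, $y\to\pm\infty$, be the Jost solutions of $-f_{yy}+Vf=\lambda^2f$. Then
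\begin{equation}\label{zero}
\phi=f_+|_{\lambda=0}=(-1)^Nf_-|_{\lambda=0}.
\end{equation}
We recall the scattering theory for Schwartz solutions of \eqref{kdv} \cite{DT,GT}.
\begin{itemize}
\item The functions $e^{\mp i\lambda y}f_\pm$ are analytic for $\operatorname{Im}\lambda>0$ and smooth up to $\R$. As $\lambda\to\infty$ they tend to $1$, with bounded $y$-derivatives.
\item The function $a(\lambda)=W(f_-,f_+)/(2i\lambda)$ is independent of $t$ and tends to $1$ at infinity. Its zeros $i\kappa_j$, $\kappa_1>\kappa_2>\dots>0$, are simple and correspond to the eigenvalues $-\kappa_j^2$.
\item There are $r_\pm\in\Sch$, with $r_\pm(-\lambda)=\overline{r_\pm(\lambda)}$, such that for real $\lambda\neq0$
\begin{equation}\label{scat}
\frac{f_\mp(\lambda)}{a(\lambda)}=f_\pm(-\lambda)+r_\pm(\lambda)e^{\pm8i\lambda^3t}f_\pm(\lambda),\qquad |r_\pm|^2=1-|a|^{-2}.
\end{equation}
\item One has $\|f_\pm(\cdot,t,i\kappa_j)\|_2^{-2}=\gamma_j^\pm e^{\pm8\kappa_j^3t}$ with constants $\gamma_j^\pm>0$, and
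\begin{equation}\label{resid}
\Res_{\lambda=i\kappa_j}\frac{f_-}{a}=i\gamma_j^+e^{8\kappa_j^3t}f_+(i\kappa_j).
\end{equation}
\end{itemize}

\begin{lemma}\label{count}
The function $a$ has exactly $N$ zeros. Moreover $a(0)=(-1)^N$, $r_\pm(0)=0$ and $\|r_\pm\|_\infty<1$.
\end{lemma}

\begin{proof}
By Sturm oscillation theory, the number of negative eigenvalues is the number of zeros of $f_+|_{\lambda=0}=\phi$. By \eqref{zero}, $W(f_-,f_+)$ vanishes at $0$. So $a$ is continuous on $\R$ and $\|r_\pm\|_\infty<1$. The numbers $a(0)$ and $r_+(0)$ are real. By \eqref{scat} they satisfy $a(0)(1+r_+(0))=(-1)^N$ and $a(0)^2(1-r_+(0)^2)=1$, which gives the remaining claims.
\end{proof}

\subsection{A Riemann--Hilbert problem for $(y,t)$}

Put $r=r_+$, $\theta=\lambda y+4\lambda^3t$ and $g_j=\gamma_j^+e^{-2\kappa_j(y-4\kappa_j^2t)}$. These are determined by $w_0$. We seek a $2\times2$ matrix $M(\lambda)$, with columns $[M]_1$ and $[M]_2$, such that:
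\begin{itemize}
\item $M$ is meromorphic off $\R$, has continuous boundary values, and tends to the identity as $\lambda\to\infty$;
\item on $\R$,
\begin{equation}\label{jump}
M_+=M_-\begin{pmatrix}1-|r|^2&-\bar re^{-2i\theta}\\ re^{2i\theta}&1\end{pmatrix};
\end{equation}
\item the only poles are simple ones, of $[M]_1$ at $i\kappa_j$ and of $[M]_2$ at $-i\kappa_j$, $1\le j\le N$, with
\begin{equation}\label{poles}
\Res_{i\kappa_j}[M]_1=ig_j[M(i\kappa_j)]_2,\qquad
\Res_{-i\kappa_j}[M]_2=-ig_j[M(-i\kappa_j)]_1 .
\end{equation}
\end{itemize}
This has the form of the problem in \cite{XF1}, with $C_j=i\gamma_j^+$.

\begin{theorem}\label{rhthm}
Let $w_0$ be regular with $N$ cusps. For each $t\in\R$, the RH problem has no solution at the $N$ values of $y$ that correspond to the cusps of $w(t)$. It has a unique solution at every other $y$. Let $D(\lambda)=M_{22}-M_{12}$ for $\operatorname{Im}\lambda\ge0$. Then the solution of Theorem \ref{gwp} is given off the cusps by
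\begin{equation}\label{recon}
w=D(0)^{-3},\qquad q=D(0)^4-1,\qquad x=y-i\,\frac{D'(0)}{D(0)} .
\end{equation}
\end{theorem}

\begin{proof}
For $\operatorname{Im}\lambda>0$ define the rows
\[
m=\Big(\frac{f_-e^{i\lambda y}}a,\ f_+e^{-i\lambda y}\Big),\qquad
\tilde m=\frac1{i\lambda}\Big(\frac{W(\phi,f_-)e^{i\lambda y}}a,\ W(\phi,f_+)e^{-i\lambda y}\Big).
\]
Extend them by $m(\lambda)=m(-\lambda)\sigma_1$ and $\tilde m(\lambda)=-\tilde m(-\lambda)\sigma_1$, where $\sigma_1$ exchanges the two entries. Their boundary values are continuous, also at $0$, by \eqref{zero} and Lemma \ref{count}. By \eqref{scat} and \eqref{resid}, $m$ satisfies \eqref{jump} and \eqref{poles}. Applying $W(\phi,\cdot)/(i\lambda)$ to the same relations shows that $\tilde m$ does too. At infinity $m\to(1,1)$ and $\tilde m\to(-\phi,\phi)$.

The function $\Psi=W(\phi,f_+)/(i\lambda)$ satisfies $\Psi_y=i\lambda\phi f_+$. With \eqref{X} this gives
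\[
\Psi=e^{i\lambda y}-i\lambda\int_y^\infty(\phi f_+-e^{i\lambda y'})\,dy'=1+i\lambda X+O(\lambda^2).
\]
Hence
\begin{equation}\label{exp}
\tilde m_2=1+i\lambda(X-y)+O(\lambda^2),\qquad \lambda\to0,\ \operatorname{Im}\lambda\ge0 .
\end{equation}
If $\phi(y,t)\ne0$, the matrix with rows $\frac12(m-\tilde m/\phi)$ and $\frac12(m+\tilde m/\phi)$ solves the RH problem. For it $D=\tilde m_2/\phi$, so \eqref{exp} gives \eqref{recon}.

Now let $M$ be any solution. Its determinant is entire and tends to $1$, so it equals $1$. Let $\nu$ be a row that satisfies \eqref{jump} and \eqref{poles} and has a limit at infinity. Then $\nu M^{-1}$ has no jump and only removable singularities, so $\nu=\nu(\infty)M$ by Liouville's theorem. This proves uniqueness. If $\phi(y,t)=0$, it gives $\tilde m\equiv0$, contrary to \eqref{exp}. So no solution exists at a cusp.
\end{proof}

\begin{remark}
Schwartz data, as in \cite{XF1}, have $N=0$ and hence no poles; compare \cite[Section 2]{DQ}. The reconstruction formula of \cite{XF1} integrates $\rho_y/\rho$, which has a pole at each cusp. Reconstruction at $\lambda=0$ avoids this, and is used in \cite{BSZ,DQ}. That matrix RH problems for KdV can be unsolvable at exceptional points is known \cite{GT,EPT}. Here those points are the cusps.
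\end{remark}

\section{Soliton solutions}

\subsection{The $N$-soliton solution}

For a function $F$ on $(0,\infty)$ let $H_Fh(s)=\int_0^\infty F(s+s')h(s')\,ds'$. The Marchenko equations \cite{DT} give
\begin{equation}\label{glm}
f_\pm(y,t,0)=1+\int_0^\infty K^\pm ds,\qquad (1+H_{F^\pm})K^\pm=-F^\pm,\qquad F^\pm=F_c^\pm+F_d^\pm,
\end{equation}
where
\[
F_c^\pm(s)=\frac1{2\pi}\int_\R r_\pm e^{\pm2i\theta+i\lambda s}d\lambda,\qquad
F_d^\pm(s)=\sum_j\gamma_j^\pm e^{\mp2\kappa_j(y-4\kappa_j^2t)}e^{-\kappa_js}.
\]
We write $H_c$ and $H_d$ for the operators with kernels $F_c^\pm$ and $F_d^\pm$. They are self-adjoint on $L^2(0,\infty)$, with $H_d\ge0$ and $\|H_c\|\le\|r_\pm\|_\infty<1$. So $(1+H_c)^{-1}$ and $(1+H_c+H_d)^{-1}$ are bounded uniformly in $(y,t)$.

Let $K^s$ and $\phi^s$ be the functions obtained from \eqref{glm}, with the upper sign, when $F_c^+$ is dropped. Put $A_{jk}=g_j/(\kappa_j+\kappa_k)$, $\Lambda=\operatorname{diag}(\kappa_j)$, $g=(g_j)$ and $\mathbf 1=(1,\dots,1)^T$. Since $\Lambda A+A\Lambda=g\mathbf 1^T$, the formula for the determinant of a rank-one perturbation gives
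\begin{equation}\label{nsol}
\phi^s=1-\mathbf 1^T\Lambda^{-1}(1+A)^{-1}g=\frac{\det(1-A)}{\det(1+A)} .
\end{equation}
Together with \eqref{X}, this is the $N$-cusp soliton; compare \cite{D}. For $N=1$ it is \eqref{sol}.

\subsection{Soliton resolution}

Define
\[
\delta_j=\frac1{2\kappa_j}\log\Big[\frac{\gamma_j^+}{2\kappa_j}\prod_{k<j}\Big(\frac{\kappa_k-\kappa_j}{\kappa_k+\kappa_j}\Big)^2\Big],
\qquad x_j=\delta_j+\frac1{\kappa_j}+\sum_{k<j}\frac2{\kappa_k}.
\]

\begin{theorem}\label{res}
Let $w_0$ be regular with $N\ge0$ cusps. As $t\to+\infty$,
\[
\sup_{x\in\R}\Big|w(x,t)-\prod_{j=1}^NS\big(\kappa_j(x-4\kappa_j^2t-x_j)\big)\Big|=O(t^{-1/9}).
\]
For all $c,l>0$ the error is $O(t^{-l})$ on $x\ge ct$, and the cusps lie at $x=4\kappa_j^2t+x_j+O(t^{-l})$.
\end{theorem}

The proof perturbs the Marchenko equation, as Eckhaus and Schuur did for KdV \cite{ES}. It uses two further known facts.
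\begin{itemize}
\item[(M1)] Every $r\in\Sch$ with $\|r\|_\infty<1$ and $r(-\lambda)=\overline{r(\lambda)}$ is the left reflection coefficient of $\Phi_y=\left(\begin{smallmatrix}-i\lambda&p_0\\p_0&i\lambda\end{smallmatrix}\right)\Phi$ for a real $p_0\in\Sch$ \cite{BC}.
\item[(M2)] Real Schwartz data give global Schwartz solutions of $p_t+p_{yyy}=6p^2p_y$, and $\|p(t)\|_\infty=O(t^{-1/3})$ by the uniform asymptotics of \cite{DZ}.
\end{itemize}

\begin{proof}
Choose $v_0>4\kappa_1^2>v_1>\dots>4\kappa_N^2>v_N>0$ with $v_N<c$. Below $t\ge1$, $l$ is arbitrary, and $\epsilon>0$ is a small constant.

\emph{The region $y\ge v_Nt$.} Take the upper sign in \eqref{glm}. The phase in $F_c$ has $\lambda$-derivative $2y+s+24\lambda^2t$, which dominates the higher derivatives up to a constant. Repeated integration by parts gives $|F_c(s)|\le C_l(y+s)^{-l}$.

Fix $h_0\in L^2$ with $\int_0^\infty h_0e^{-\kappa_js}ds=1$ for all $j$. Then $F_d=H_dh_0$, so
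\[
(1+H_c+H_d)(K+h_0)=h_0+H_ch_0-F_c .
\]
Thus $K$ is bounded in $L^2$, and $h=F_c+H_cK$ is $O(y^{-l})$ in $L^1\cap L^2$. Now $K-K^s=-(1+H_d)^{-1}h$. The difference $(1+H_d)^{-1}h-h$ has $L^2$ norm at most $2\|h\|_2$. It lies in the fixed finite-dimensional span of the $e^{-\kappa_js}$, so its $L^1$ norm is also $O(y^{-l})$. Therefore $\phi-\phi^s=O(y^{-l})$.

Cauchy's determinant formula gives
\[
\det(1\pm A)=\sum_{B\subset\{1,\dots,N\}}(\pm1)^{|B|}\prod_{j\in B}\frac{g_j}{2\kappa_j}
\prod_{\substack{j,k\in B\\k<j}}\Big(\frac{\kappa_k-\kappa_j}{\kappa_k+\kappa_j}\Big)^2 .
\]
For $y\ge v_0t$ it follows that $\phi=1+O(y^{-l})$. For $v_jt\le y\le v_{j-1}t$, the terms with $B=\{1,\dots,j-1\}$ and $B=\{1,\dots,j\}$ dominate: every other term is $O(e^{-\epsilon t})$ times one of them. With $\xi=\kappa_j(y-4\kappa_j^2t-\delta_j)$, \eqref{nsol} and \eqref{X} then give
\[
\phi=(-1)^{j-1}\tanh\xi+O(t^{-l}),\qquad
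\kappa_j(X-4\kappa_j^2t-x_j)=\xi-\tanh\xi+O(t^{-l}).
\]
The function $S$ is Lipschitz and tends exponentially to $\pm1$. So the error in the theorem is $O(t^{-l})$ in this region, which is $x\ge v_Nt+O(1)$. Since $S'(0)=3$, $w$ changes sign within $O(t^{-l})$ of each point $4\kappa_j^2t+x_j$. This accounts for all $N$ cusps.

\emph{The region $y\le v_Nt$.} Here the product in the theorem is $(-1)^N+O(e^{-\epsilon t})$. So it suffices to show that $(-1)^N\phi=1+O(t^{-1/9})$.

Apply (M1) to $r_-$, and let $p$ be the solution in (M2) with datum $p_0$. Then $V^c=p_y+p^2$ solves \eqref{kdv}. The sum of the components of $\Phi$ solves the Schr\"odinger equation with potential $V^c(\cdot,0)$, so its left reflection coefficient is $r_-$. There are no eigenvalues, because $-\partial_y^2+V^c=(\partial_y-p)^*(\partial_y-p)$. With the lower sign in \eqref{glm}, its left Jost solution at $\lambda=0$ is
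\[
\phi^c=\exp\int_{-\infty}^yp\,dy'=1+\int_0^\infty K^cds,\qquad (1+H_c)K^c=-F_c .
\]
Since $r_-(0)=0$, the relations \eqref{scat} for $V^c$ at $\lambda=0$ give $\phi^c(+\infty,t)=1$.

The function $\phi^c$ solves \eqref{lax} with potential $V^c$. So it satisfies \eqref{square} and $((\phi^c)^{-2})_t=(2V^c(\phi^c)^{-2})_y$. Hence $\int(\phi^c-1/\phi^c)^2dy$ is conserved, and $\|\log\phi^c\|_2$ is bounded. By (M2),
\begin{equation}\label{rad}
\|\log\phi^c\|_\infty^3\le3\|p\|_\infty\|\log\phi^c\|_2^2=O(t^{-1/3}).
\end{equation}

It remains to compare $(-1)^N\phi$ with $\phi^c$. The coefficients of $F_d$ are $O(e^{-\epsilon t})$, and $F_c$ is bounded in $L^2$. So $K$ is bounded in $L^2$, and $h=F_d+H_dK$ is $O(e^{-\epsilon t})$ in $L^1\cap L^2$. We have
\[
K-K^c=-h-H_c(K-K^c),
\]
whence $\|K-K^c\|_2=O(e^{-\epsilon t})$. Since $r_-(0)=0$, Plancherel's theorem shows that $s\mapsto\int_s^\infty F_c$ has $L^2$ norm at most $C\|r_-/\lambda\|_2$, uniformly in $(y,t)$. Integrating the last identity over $s>0$ therefore gives
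\[
|(-1)^N\phi-\phi^c|\le\|h\|_1+C\|K-K^c\|_2=O(e^{-\epsilon t}).
\]
With \eqref{rad} this completes the proof.
\end{proof}

\begin{remark}
In \cite{WIS,XF1} the cusp soliton is computed from prescribed discrete spectral data. Theorems \ref{rhthm} and \ref{res} identify where such data come from: each cusp of a regular initial profile produces exactly one soliton, and no other solitons appear. These two theorems need regular data, whereas Theorem \ref{gwp} holds on all of $\E$. We do not claim that the exponent $1/9$ is optimal.
\end{remark}

\end{document}
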